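\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ret}{\operatorname{Ret}}

\title{On the Dynamical Mordell--Lang Conjecture for almost all orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be any dominant endomorphism of affine or projective space over a number field $K\neq\Q$. We show that there are finitely many periodic subvarieties such that, for every subvariety $V$ containing none of them, the dynamical Mordell--Lang conjecture holds for $100\%$ of starting points, with a power saving. Nothing is assumed about the dimension, the degree or the ramification of $f$. Moreover, almost every orbit is separated from $V$ by a congruence, so the local-global principle of Hsia and Silverman also holds for almost all points. The conjecture for every point is not settled here.
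\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By theorems of Faltings and Vojta, a subvariety of a semiabelian variety meets a finitely generated subgroup in finitely many cosets. Ghioca and Tucker \cite{GT09} proposed that the orbit of an arbitrary endomorphism should behave like a cyclic subgroup. Write
\[
\Ret(x,V)=\{n\ge 0 : f^n(x)\in V\}.
\]

\begin{conjecture}[DML]\label{dml}
Let $f$ be an endomorphism of a quasi-projective variety $X$ in characteristic zero. For every point $x$ and every closed subvariety $V$, the set $\Ret(x,V)$ is the union of a finite set and finitely many arithmetic progressions.
\end{conjecture}

Bell, Ghioca and Tucker proved this for \'etale maps \cite{BGT10}, and Xie proved it for polynomial endomorphisms of the plane \cite{Xie17}. Further cases come from local heights \cite{XYZ26,YZ26}. Recently Zhang \cite{Zha26} treated all split maps on products of curves. His method is to find a prime modulo which the orbit eventually avoids the critical locus. At such a prime the orbit is interpolated by $p$-adic analytic functions.

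For general maps in high dimension such a prime is not expected always to exist \cite{BGHKST13}, and much less is known. The part of $\Ret(x,V)$ outside finitely many progressions has Banach density zero \cite{BGT15}. Under further hypotheses it is extremely sparse \cite{BGKT10,Hua18}. The method of Amerik \cite{Ame11} gives, after a finite extension of the ground field, a nonempty $p$-adic open set of points satisfying the conjecture. At a prime where the orbit is critical, there is an analytic example with infinitely many isolated return times \cite[Proposition 7.1]{BGKT10}. So analysis at one such place cannot prove finiteness.

A related question of Hsia and Silverman \cite{HS09} asks when the adelic closure of an orbit meets $V$ only where the orbit itself does. Positive results cover maps of $\PP^1$ \cite{SV09}, certain maps coming from algebraic groups \cite{HS09}, and \'etale maps with $V$ invariant \cite{AKNTVV16}. For general maps, \cite{AKNTVV16} gives a heuristic argument.

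In this article we prove both statements for almost all starting points, for maps of every dimension and with any ramification. Throughout, $K$ is a number field of degree $r\ge2$ with ring of integers $\OO$. An irreducible subvariety $Y$ over $\overline K$ is \emph{periodic} if $f^m(Y)$ is a dense subset of $Y$ for some $m\ge1$. We put
\[
X(B)=\begin{cases}
\{x\in\PP^N(K): H_K(x)\le B\}, & X=\PP^N,\\
\{x\in\OO^N: |\sigma(x_i)|\le B^{1/r}\text{ for all } i,\sigma\}, & X=\Aff^N.
\end{cases}
\]
Here $H_K$ is the multiplicative height relative to $K$, and $\sigma$ runs over the complex embeddings. The main theorem is as follows.

\begin{theorem}\label{main}
Let $X=\PP^N$ or $\Aff^N$, and let $f$ be a dominant endomorphism of $X$ over $K$. There are finitely many periodic subvarieties $Y_1,\dots,Y_m$ such that the following holds for every closed subvariety $V$ over $K$ containing none of them.
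\begin{enumerate}
\item The proportion of $x\in X(B)$ for which $\Ret(x,V)$ is infinite is $O(B^{-1+1/r})$.
\item The proportion of $x\in X(B)$ for which $\Ret(x,V)$ is nonempty is $O(B^{-\delta})$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

The implied constants and $\delta$ depend on $K$, $f$ and $V$. For comparison, a coordinate hyperplane contains a proportion of order $B^{-1}$. Choosing a point on each $Y_i$, we see that the theorem applies to every $V$ avoiding a fixed finite set.

The condition $K\ne\Q$ is necessary in (2). For $f(x)=x+1$ on $\Aff^1$ and $V=\{0\}$, the proportion in (2) has order exactly $B^{-1+1/r}$, and this does not tend to zero when $r=1$.

The theorem rests on a local statement, valid on every smooth variety.

\begin{proposition}\label{key}
Let $\XX$ be a smooth quasi-projective scheme over $\OO[1/e]$, where $e\ge1$ is an integer. Assume that its generic fibre $X$ is geometrically irreducible of dimension $N$. Let $f$ be an endomorphism of $\XX$ that is dominant on $X$, and let $p\nmid 2e$ be a prime that splits completely in $K$.

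There are finitely many periodic subvarieties $Y_1,\dots,Y_m$ with the following property. Let $V\subset X$ be closed and contain no $Y_i$, and let $\VV$ be its closure in $\XX$. Then, as $k\to\infty$:
\begin{enumerate}
\item The points of $\XX(\OO\otimes\Z_p)$ whose orbit lies in $\VV(\OO\otimes\Z_p)$ at infinitely many times fall into $O(p^{k(rN-r+1)})$ classes modulo $p^k$.
\item The number of points of $\XX(\OO/p^k)$ whose orbit meets $\VV(\OO/p^k)$ is $O(p^{k(rN-\delta)})$ for some $\delta>0$.
\end{enumerate}
\end{proposition}

The prime $p$ need not keep any orbit away from the critical locus. Instead we use all the places above $p$ together. At each place the orbit approaches an analytic arc with a parameter $t\in\Z_p$. The return times are the same integers at every place, so the single unknown $t$ must satisfy $r$ equations. Using several places to gain equations is an idea from Skolem's method and from Chabauty's method over number fields, as developed by Siksek \cite{Sik13} after a suggestion of Wetherell. The approximating arcs appear in \cite[Theorem 11.11.3.1]{BGT16} and \cite{Hua18}, following Poonen \cite{Poo14}.

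The first consequence is the local-global principle for almost all points.

\begin{corollary}\label{hasse}
In the setting of Theorem \ref{main}, there is a prime $p$ with the following property. For all but a proportion $O(B^{-\delta})$ of $x\in X(B)$, the orbit of $x$ is disjoint from $V$ modulo a power of $p$. For such $x$, both the orbit and its adelic closure miss $V$.
\end{corollary}

The list $Y_1,\dots,Y_m$ can be replaced by an intrinsic condition on $V$.

\begin{corollary}\label{intrinsic}
Let $X$ and $f$ be as in Theorem \ref{main}. Suppose that $V$ contains no periodic subvariety of positive dimension, and no point of a cycle that meets the critical locus. Then conclusions (1) and (2) of the theorem hold.
\end{corollary}

For split maps, the primes found in \cite{Zha26} remove every condition on $V$.

\begin{corollary}\label{split}
Let $f=f_1\times\cdots\times f_N$, where the $f_i\in K(z)$ are nonconstant, and let $V\subsetneq(\PP^1)^N$ be any closed subvariety over $K$. The proportion of $x\in\PP^1(B)^N$ whose orbit is disjoint from $V$ modulo some prime power tends to $1$.
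\end{corollary}

The method also applies to commutative semigroups, the setting of the higher rank question of \cite{GTZ12}, provided the rank is smaller than the degree of $K$.

\begin{corollary}\label{rank}
Let $f_1,\dots,f_s$ be commuting dominant endomorphisms of $X=\PP^N$ or $\Aff^N$ over $K$, with $s<r$. There is a finite set $\Sigma\subset X(\overline K)$ with the following property. For every closed $V$ over $K$ disjoint from $\Sigma$, the proportion of $x\in X(B)$ for which some $f_1^{n_1}\cdots f_s^{n_s}(x)$ lies in $V$ tends to $0$.
\end{corollary}

Translations of $\Aff^1$ by a $\Z$-basis of $\OO$ show that this fails for $s=r$. Finally, the congruence in Corollary \ref{hasse} can be found effectively.

\begin{corollary}\label{effective}
In the setting of Theorem \ref{main}, there is an algorithm with input $x$ that halts only if $\Ret(x,V)$ is empty. For all but a proportion $O(B^{-\delta})$ of $x\in X(B)$, it halts after $O(B^{1/r})$ evaluations of $f$ modulo powers of $p$.
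\end{corollary}

These results fall short of Conjecture \ref{dml}. The exceptional set in Theorem \ref{main}(1) is shown to be small, not to be free of counterexamples. The count over $\Q$ is not covered. Subvarieties containing some $Y_i$ are covered only as far as Corollaries \ref{intrinsic} and \ref{split} go.

\section{Local dynamics at the places above a split prime}

We first describe all orbits at one place, then compare several places and prove Proposition \ref{key}. Our reference for Tate algebras is \cite{BGR84}.

\subsection{Residue discs}\label{discs}

Let $p$ be odd. Put $A=\Z_p\langle z_1,\dots,z_N\rangle$ and $A_\Q=A[1/p]$, with the Gauss norm $\|\cdot\|$. For $h\in A_\Q$ and $z,z'\in\Z_p^N$ we have
\[
|h(z)|\le\|h\|,\qquad |h(z)-h(z')|\le\|h\|\,|z-z'|.
\]
A nonzero $h$ does not vanish on any nonempty open set. We write $\mu$ for the Haar probability measure on a power of $\Z_p$.

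Take $\XX$, $f$, $p$ as in Proposition \ref{key} and fix a place $v\mid p$, so that $\OO_v=\Z_p$. A \emph{residue disc} is a fibre $U$ of the reduction map $\XX(\OO_v)\to\XX(\F_p)$. There are finitely many of them. By smoothness, the completed local ring at the corresponding $\F_p$-point is $\Z_p[[w_1,\dots,w_N]]$; see \cite[Section 2]{BGT10}. Putting $w=pz$ identifies $U$ with $\Z_p^N$ and embeds the local ring in $A$. An \emph{equation of $V$ on $U$} is the image in $A$ of an element of the ideal of $\VV$ in this local ring.

Suppose that $f^n$ maps $U$ into the disc $U'$. In the coordinates $w$ it is given by some $\varphi\in\Z_p[[w]]^N$ with $\varphi(0)\equiv0\pmod p$. In the coordinates $z$ it is therefore
\[
\psi(z)=\varphi(pz)/p\in A^N,
\]
and the reduction of $\psi$ modulo $p$ has degree at most one.

The map $f^n$ is generically \'etale, because it is dominant in characteristic zero. Also $U$ is Zariski dense. Hence the image of $\psi$ contains an open set, and
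\begin{equation}\label{inj}
h\circ\psi\neq0\quad\text{for every nonzero } h\in A_\Q .
\end{equation}

Every element of a finite monoid has an idempotent power. We apply this first to the self-maps of $\XX(\F_p)$ and then to the affine self-maps of $\F_p^N$. This gives an integer $M\ge1$ with two properties:
\begin{itemize}
\item For $b\ge M$, the map $f^b$ sends every disc into a disc that $f^M$ maps into itself. We call such a disc \emph{stable}.
\item On every stable disc, $f^M$ is given by some $F\in A^N$ with $F\circ F\equiv F\pmod p$.
\end{itemize}
Every multiple of $M$ has the same properties and the same stable discs. So one $M$ serves for all $v\mid p$.

\subsection{The attractor of a stable disc}

\begin{definition}
A sequence $(h_j)_{j\ge0}$ of nonzero elements of $A_\Q$ is \emph{tame} if there are $G\in\Q_p\langle t,z\rangle$ and $0<\theta<1$ such that
\[
\|h_j-G(j,\cdot)\|=O(\theta^j)\qquad\text{and}\qquad G(t,\cdot)\ne0\ \text{ for every } t\in\Z_p .
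\]
We call $G$ a \emph{limit series} of the sequence.
\end{definition}

Tameness is preserved on restricting $j$ to an arithmetic progression. By \eqref{inj}, it is also preserved on composing with an iterate of $f$.

\begin{proposition}\label{attractor}
Let $F\in A^N$ satisfy $F\circ F\equiv F\pmod p$.
\begin{enumerate}
\item The iterates $F^{p^k}$ converge to some $\pi\in A^N$. The set $\Omega=\pi(\Z_p^N)$ satisfies $F(\Omega)=\Omega$.
\item For each $g\in A$ there is $G\in\Z_p\langle t,z\rangle$ such that
\[
\|g\circ F^j-G(j,\cdot)\|\le p^{-j},\qquad \|G(t,\cdot)\|=\|g\circ\pi\|
\]
for all $j\ge0$ and all $t\in\Z_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be the operator $g\mapsto g\circ F$ on $A$, so that $T^2\equiv T\pmod p$. Define $P_0=T$ and $P_{i+1}=3P_i^2-2P_i^3$. Then $P_{i+1}-P_i$ is a multiple of $P_i^2-P_i$, and $P_{i+1}^2-P_{i+1}$ is a multiple of $(P_i^2-P_i)^2$. So the $P_i$ converge in operator norm to an idempotent $P$. It is a limit of polynomials in $T$, and $P\equiv T\pmod p$.

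The operators $D=(T-1)P$ and $E=T(1-P)$ are both divisible by $p$, and
\begin{equation}\label{powers}
T^j=(1+D)^jP+E^j(1-P).
\end{equation}
Hence $T^{p^k}\to P$. Applying this to the coordinate functions shows that $F^{p^k}$ converges to some $\pi$, and then $Pg=g\circ\pi$ for all $g$.

The map $\pi$ commutes with $F$, so $F(\Omega)\subset\Omega$. Conversely, $\pi\circ\pi=\pi$, so each $y\in\Omega$ is the limit of the points $F^{p^k}(y)$. These lie in the compact set $F(\Omega)$. This proves (1).

For (2), put
\[
G(t,\cdot)=(1+D)^tPg=\sum_{i\ge0}\binom ti D^iPg .
\]
The series converges in $\Z_p\langle t,z\rangle$, because $p^i/i!$ is integral and tends to $0$ for odd $p$. The first estimate follows from \eqref{powers}. For $t\in\Z_p$ the binomial coefficients are integral, so $\|G(t,\cdot)-Pg\|\le\|Pg\|/p$. This gives the second.
\end{proof}

We call $\Omega$ the \emph{attractor} of the stable disc. Let $Y\subset X$ be its Zariski closure over $K$. Since $f^M(\Omega)=\Omega$, the set $f^M(Y)$ is a dense subset of $Y$. Thus $f^M$ permutes the generic points of $Y_{\overline K}$, and every component of $Y_{\overline K}$ is periodic.

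\subsection{Attracting fixed points}

This subsection is needed only for Corollary \ref{intrinsic}. The argument is a simple case of the Riesz decomposition for completely continuous operators \cite{Ser62}.

\begin{proposition}\label{fixed}
In Proposition \ref{attractor}, suppose that $\Omega$ is finite. Then $\Omega$ is a single fixed point $o$. Suppose further that $\det F'(o)\ne0$, and let $g\in A$ be nonzero. Then there are integers $m\ge1$ and $c$ such that the sequence
\[
\bigl(p^{-cj}\,g\circ F^{a+mj}\bigr)_{j\ge0}
\]
is tame for every $a\ge0$.
\end{proposition}

\begin{proof}
The ring $A$ is a domain, so an element with finitely many values is constant. Thus $\pi$ is a constant $o$, with $F(o)=o$ and $F\equiv o\pmod p$. Translate so that $o=0$.

Let $I_k\subset A_\Q$ be the closed subspace of series of order at least $k$ at $0$. The operator $T$ preserves $I_k$ and has norm at most $p^{-k}$ there. The lowest homogeneous part of $T^ng$ is that of $g$ composed with the invertible linear map $F'(0)^n$. Hence
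\begin{equation}\label{lower}
\|T^ng\|\ge c_0\lambda^n\qquad(n\ge0)
\end{equation}
for some $c_0,\lambda>0$. Fix $k$ with $p^{-k}<\lambda$.

Factor the characteristic polynomial of $T$ on $A_\Q/I_k$ as $Q_1Q_2$ over $\Q_p$, where $Q_1$ collects the roots of absolute value greater than $p^{-k}$. The subspace
\[
W_2=\{h\in A_\Q: Q_2(T)h\in I_k\}
\]
is closed, $T$-stable and of finite codimension. The spectral radius of $T$ is at most $p^{-k}$ on $I_k$ and on $W_2/I_k$, and hence on $W_2$. Expanding $1/Q_1$ as a power series shows that $Q_1(T)$ is invertible on $W_2$. Also $Q_1(T)A_\Q\subset W_2$ by Cayley--Hamilton. Therefore $A_\Q=W_1\oplus W_2$, where $W_1=\ker Q_1(T)$ has finite dimension.

By \eqref{lower}, the component of $g$ in $W_1$ is nonzero. Decompose $W_1$ according to the absolute values of the eigenvalues of $T$. Among the summands in which $g$ has a nonzero component, let $W$ be the one with the largest absolute value $\rho$, and let $g^+\in W$ be that component. Then $\|T^n(g-g^+)\|=O(\rho_1^n)$ for some $\rho_1<\rho$.

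Choose $m$ and $c$ with $\rho^m=p^{-c}$. The operator $S=p^{-c}T^m$ on $W$ has unit eigenvalues, so it acts invertibly on a lattice in $W$. After replacing $(m,c)$ by a multiple, $S\equiv1\pmod p$ on this lattice. The binomial series $S^t$ is then analytic in $t$ and invertible for every $t\in\Z_p$. So $G(t,\cdot)=S^tT^ag^+$ is a limit series, with $\theta=(\rho_1/\rho)^m$.
\end{proof}

\subsection{Small values of power series}

The \emph{Weierstrass degree} of a nonzero $u\in\Q_p\langle t\rangle$ is the largest index of a coefficient of absolute value $\|u\|$. Suppose that it is at most $d$, where $d\ge1$. By the preparation theorem, $|u(t)|=\|u\|\prod_i|t-\alpha_i|$, with at most $d$ roots $\alpha_i$, all integral. So for $0<\varepsilon<\|u\|$:
\begin{equation}\label{onevar}
\begin{gathered}
\{t\in\Z_p:|u(t)|\le\varepsilon\}\text{ is a union of at most $d$ sets}\\
\text{of diameter at most }(\varepsilon/\|u\|)^{1/d}.
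\end{gathered}
\end{equation}

\begin{lemma}\label{sublevel}
Let $\mathcal K\subset A_\Q\setminus\{0\}$ be compact. There are $C,\eta>0$ such that
\[
\mu\{z\in\Z_p^N:|h(z)|\le\varepsilon\}\le C\varepsilon^\eta
\]
for all $h\in\mathcal K$ and all $\varepsilon>0$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat a ball $\|h-h_0\|<\|h_0\|$. After scaling, its members have norm one and a common reduction modulo $p$.

A suitable substitution $z_i\mapsto z_i+z_N^{d_i}$, for $i<N$, turns this reduction into a nonzero constant times a monic polynomial in $z_N$. The substitution preserves $\mu$. For fixed $z_1,\dots,z_{N-1}\in\Z_p$, the resulting series in $z_N$ has norm one and a fixed Weierstrass degree. Now apply \eqref{onevar} and Fubini's theorem.
\end{proof}

\begin{lemma}\label{wdeg}
Let $G\in\Q_p\langle t,z\rangle$. There is $d\ge1$ such that, for every $z\in\Z_p^N$, the series $G(\cdot,z)$ is zero or has Weierstrass degree at most $d$.
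\end{lemma}

\begin{proof}
Write $G=\sum_i a_i(z)t^i$, so that $\|a_i\|\to0$. The ring $A_\Q$ is Noetherian and its ideals are closed. Let $a_0,\dots,a_l$ generate the ideal of all the $a_i$. By the open mapping theorem, $a_i=\sum_{j\le l}b_{ij}a_j$ with $\|b_{ij}\|\le C\|a_i\|$. Choose $d\ge1$ so that $\|b_{ij}\|\le1/p$ whenever $i>d$. Then
\[
|a_i(z)|\le p^{-1}\max_{j\le l}|a_j(z)|
\]
for all $i>d$ and all $z$.
\end{proof}

\subsection{Several places at once}

We use the following theorem of Serre \cite[Th\'eor\`eme 8]{Ser81}: a closed analytic subset of $\Z_p^n$ of dimension at most $d$ meets $O(p^{kd})$ classes modulo $p^k$.

\begin{lemma}\label{dimension}
Let $G_1,\dots,G_r\in\Q_p\langle t_1,\dots,t_s,z\rangle$ satisfy $G_i(t,\cdot)\neq0$ for all $i$ and all $t\in\Z_p^s$. Consider the tuples $(z^1,\dots,z^r)\in(\Z_p^N)^r$ for which some $t\in\Z_p^s$ satisfies
\[
G_1(t,z^1)=\cdots=G_r(t,z^r)=0 .
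\]
They fall into $O(p^{k(rN-r+s)})$ classes modulo $p^k$.
\end{lemma}

\begin{proof}
The equations define a closed analytic subset $Z\subset\Z_p^{s+rN}$. For fixed $t$ they are nonzero equations in disjoint sets of variables, so the fibre of $Z$ has dimension at most $r(N-1)$ at every point. By Krull's principal ideal theorem, $\dim Z\le r(N-1)+s$. Apply Serre's theorem to $Z$ and project.
\end{proof}

\begin{proposition}\label{places}
Let $(h^1_j),\dots,(h^r_j)$ be tame sequences, with $r\ge2$.
\begin{enumerate}
\item The tuples $(z^1,\dots,z^r)$ such that $h^1_j(z^1)=\cdots=h^r_j(z^r)=0$ for infinitely many $j$ fall into $O(p^{k(rN-r+1)})$ classes modulo $p^k$.
\item There is $\delta>0$ such that, for $0<\varepsilon<1$, the tuples satisfying $\max_i|h^i_j(z^i)|\le\varepsilon$ for some $j$ have measure $O(\varepsilon^\delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_1,\dots,G_r$ be limit series. For (1), choose a subsequence of the indices $j$ that converges to some $t\in\Z_p$. Then $G_i(t,z^i)=0$ for all $i$, and Lemma \ref{dimension} applies with $s=1$.

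For (2) we use only the first two sequences. Scale them so that all $h^i_j$ and $G_i$ have norm at most one. The set
\[
\mathcal K=\{h^i_j: i\le2,\ j\ge0\}\cup\{G_i(t,\cdot): i\le2,\ t\in\Z_p\}
\]
is compact, because the second part is compact and the $h^i_j$ approach it. It does not contain $0$. Take $C,\eta$ for $\mathcal K$ from Lemma \ref{sublevel}, and take $d$ for $G_1$ from Lemma \ref{wdeg}.

Choose $J=O(1+\log(1/\varepsilon))$ such that $\|h^i_j-G_i(j,\cdot)\|\le\varepsilon$ for $j\ge J$. The indices $j<J$ contribute measure at most $JC\varepsilon^\eta$. For an index $j\ge J$ we have
\begin{equation}\label{both}
|G_1(j,z^1)|\le\varepsilon,\qquad|G_2(j,z^2)|\le\varepsilon .
\end{equation}

The points $z^1$ with $|G_1(0,z^1)|\le\varepsilon^{1/2}$ have measure at most $C\varepsilon^{\eta/2}$. Fix any other $z^1$. The series $G_1(\cdot,z^1)$ then has norm greater than $\varepsilon^{1/2}$. By \eqref{onevar} there are $t_1,\dots,t_d\in\Z_p$, depending only on $z^1$ and $\varepsilon$, such that every $j$ satisfying \eqref{both} lies within $\varepsilon^{1/(2d)}$ of some $t_l$. The second inequality in \eqref{both} then gives
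\[
|G_2(t_l,z^2)|\le\varepsilon^{1/(2d)} .
\]
So $z^2$ lies in a set of measure at most $dC\varepsilon^{\eta/(2d)}$. Fubini's theorem proves (2) with $\delta=\eta/(2d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We have $\XX(\OO\otimes\Z_p)=\prod_{v\mid p}\XX(\OO_v)$, and we may assume this set is nonempty. Take the Zariski closures of the attractors of all stable discs at all $v\mid p$. Let $Y_1,\dots,Y_m$ be their components over $\overline K$. We have seen that these are periodic. If $V$ contains none of them, then $V\ne X$ and $V$ contains no attractor.

Fix a residue disc $U_v$ for each $v\mid p$, and an integer $b$ with $M\le b<2M$. There are finitely many such choices, and every time $n\ge M$ has the form $b+Mj$ with $j\ge0$.

The map $f^b$ sends $U_v$ into a stable disc by some $\psi_v\in A^N$. Let $F_v$, $\pi_v$, $\Omega_v$ be attached to that disc. Since $\Omega_v\not\subset V$, some equation $g_v$ of $V$ on it has $g_v\circ\pi_v\ne0$. By Proposition \ref{attractor} and \eqref{inj}, the sequence
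\[
h^v_j=g_v\circ F_v^{\,j}\circ\psi_v
\]
is tame.

Let $x\in\prod_vU_v$ have coordinates $(z^v)$. If $f^{b+Mj}(x)\in\VV(\OO\otimes\Z_p)$, then $h^v_j(z^v)=0$ for every $v$. So (1) follows from Proposition \ref{places}(1).

If $f^{b+Mj}(x)$ lies in $\VV$ modulo $p^k$, then $|h^v_j(z^v)|\le p^{-k}$ for every $v$. By Proposition \ref{places}(2), the points $x$ for which this happens for some $j$ have measure $O(p^{-k\delta})$. The finitely many times $n<M$ satisfy the same bound after decreasing $\delta$: apply Lemma \ref{sublevel} to $g\circ f^n$, where $g$ is a nonzero equation of $V$. Each class modulo $p^k$ in $\prod_vU_v$ has measure $p^{-(k-1)rN}$, which gives (2).
\end{proof}

\section{Forward orbits of points of bounded height}

To pass from local to global points, we need only an upper bound for the number of points in a congruence class.

\begin{lemma}\label{count}
Let $X=\PP^N$ or $\Aff^N$. There are a constant $C$ and a finite set of primes, depending only on $K$ and $N$, with the following property. Let $p$ lie outside this set, and let $k\ge1$ satisfy $p^{kr}\le B$. Then the proportion of $X(B)$ reducing to a given point of $X(\OO/p^k)$ is at most $Cp^{-krN}$.
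\end{lemma}

\begin{proof}
The ring $\OO$ is a lattice of rank $r$ in $K\otimes\mathbb R$. So a coset of $p^k\OO$ contains $O(Bp^{-kr})$ elements whose conjugates are all $O(B^{1/r})$. Since $\#\Aff^N(B)\asymp B^N$, this settles the affine case.

For $\PP^N$, fix integral ideals representing the ideal classes, and exclude the primes dividing their norms. Each $x\in\PP^N(B)$ has coordinates in $\OO$ generating one of these ideals. By Dirichlet's unit theorem we may multiply them by a unit so that all their conjugates are $O(B^{1/r})$.

A point of $\PP^N(\OO/p^k)$ has at most $p^{kr}$ coordinate vectors modulo $p^k$. It is therefore the reduction of
\[
O\bigl(p^{kr}(Bp^{-kr})^{N+1}\bigr)=O(B^{N+1}p^{-krN})
\]
points of $\PP^N(B)$. Finally, $\#\PP^N(B)\asymp B^{N+1}$ by Schanuel's theorem \cite{Sch79}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{hasse}]
Choose $e$ such that $f$ extends to an endomorphism over $\OO[1/e]$. Choose a prime $p\nmid2e$ that splits completely in $K$ and is allowed in Lemma \ref{count}. Let $Y_1,\dots,Y_m$ be given by Proposition \ref{key}.

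Let $k$ be the largest integer with $p^{kr}\le B$, so that $p^k\asymp B^{1/r}$. By Proposition \ref{key}(1) and Lemma \ref{count}, the proportion of $x\in X(B)$ with $\Ret(x,V)$ infinite is
\[
O\bigl(p^{k(rN-r+1)}p^{-krN}\bigr)=O(B^{-1+1/r}).
\]
In the same way, Proposition \ref{key}(2) shows that the proportion whose orbit meets $V$ modulo $p^k$ is $O(B^{-\delta/r})$.

For every other $x$, the orbit lies in a union of classes modulo $p^k$ that miss $\VV(\OO/p^k)$. This union is closed in $\prod_{v\mid p}X(K_v)$. So the closure of the orbit is disjoint from $\prod_{v\mid p}V(K_v)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intrinsic}]
Choose $p$ as above and consider a stable disc. If its attractor $\Omega$ is not contained in $V$, we obtain a tame sequence as before.

Suppose that $\Omega\subset V$. The components of its Zariski closure are periodic subvarieties of $V$, so they are points. Hence $\Omega$ is a single periodic point $o\in V$, and $\det F'(o)\neq0$ by hypothesis. So Proposition \ref{fixed} applies to any nonzero equation of $V$ on the disc.

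Replace $M$ by its product with all the resulting integers $m$. For every disc $U_v$ and every $b\ge M$, we now have a tame sequence $(h^v_j)$ such that $h^v_j$ vanishes on $U_v\cap f^{-(b+Mj)}(V)$. Conclusion (1) follows from Proposition \ref{places}(1) and Lemma \ref{count}.

A tame sequence is bounded. So $|h^v_j|=O(p^{-k})$, uniformly in $j$, at every point congruent modulo $p^k$ to a zero of $h^v_j$. Apply Proposition \ref{places}(2), and use Lemma \ref{sublevel} for the times $n<M$. It follows that the points with $\Ret(x,V)\neq\emptyset$ fall into $O(p^{k(rN-\delta)})$ classes modulo $p^k$. Lemma \ref{count} gives conclusion (2).
\end{proof}

For split maps we use the following result of Zhang.

\begin{proposition}[{\cite[Proposition 1.1]{Zha26}}]\label{zhang}
Consider finitely many rational functions $\phi$ of degree at least two over a number field $L$. Assume that their critical points are $L$-rational and that each periodic critical point is fixed. For a critical point $c$ of $\phi$, put
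\[
S_n(\phi,c)=\begin{cases}
\phi^{-n}(c), & \phi(c)\neq c,\\
\phi^{-(n-1)}\bigl(\phi^{-1}(c)\setminus\{c\}\bigr), & \phi(c)=c.
\end{cases}
\]
Then there are $n\ge1$ and $\gamma\in\operatorname{Gal}(\overline L/L)$ such that $\gamma$ fixes no point of any $S_n(\phi,c)$.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{split}]
Let $a$ be divisible by the lengths of all critical cycles of the $f_i$. Let $\phi$ run over the Galois conjugates of those $f_i^a$ that have degree at least two. Take a finite Galois extension $L/\Q$ containing $K$ and all their critical points, and apply Proposition \ref{zhang}.

By Chebotarev's theorem there are infinitely many unramified primes $\mathfrak p$ of $L$ of degree one whose Frobenius acts as a conjugate of $\gamma$ on the union of the sets $S_n(\phi,c)$. After discarding finitely many, we may assume three further things:
\begin{itemize}
\item all the maps have good reduction at $\mathfrak p$;
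\item the critical points of the reductions are the reductions of the critical points;
\item distinct points of the union stay distinct after reduction.
\end{itemize}
Then no point of any $S_n(\phi,c)$ reduces into $\PP^1(\F_p)$, where $p$ is the prime below $\mathfrak p$. This $p$ splits completely in $K$. The reductions of $f_i$ at the places above $p$ are the reductions of its conjugates at $\mathfrak p$.

If $c$ is not fixed, its reduction has no $n$-th preimage in $\PP^1(\F_p)$, so it is not periodic. If $c$ is fixed, a point of $\PP^1(\F_p)$ that reaches the reduction of $c$ does so in fewer than $n$ steps. There are at most $(\deg\phi)^n$ such points. Hence all but $O(1)$ points of $\PP^1(\F_p)$ fall into cycles without critical points, and the bound does not depend on $p$.

Consequently, for all but a proportion $O(1/p)$ of the tuples $(U_v)$ of residue discs, the map $F$ is invertible modulo $p$ on every stable disc that is reached. Being also idempotent, it is the identity modulo $p$. Then $\pi$ is the identity and the attractor is the whole disc, which is not contained in $V$. The proof of Proposition \ref{key}(2) applies to these tuples.

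Now use Lemma \ref{count} on each factor. The points whose orbit meets $V$ modulo $p^k$ have upper density at most $O(1/p)+O_p(p^{-k\delta})$, where $\delta>0$ depends on $p$. Let $k\to\infty$, and then let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
Choose $p$ as in the proof of Theorem \ref{main}, and $M$ as in Section \ref{discs}, for all the $f_i$ at once.

Let $I\subset\{1,\dots,s\}$, and let $U$ be a disc that is stable for every $f_i$ with $i\in I$. The operators $T_i$ of Proposition \ref{attractor} commute. So do the operators $P_i$ and $D_i$, which are limits of polynomials in them. Let $\pi_I$ be the composite of the $\pi_i$ with $i\in I$. For each of the finitely many pairs $(I,U)$, choose a $\overline K$-point in the Zariski closure of $\pi_I(U)$. These points form $\Sigma$.

Suppose that $V$ misses $\Sigma$. For each pair $(I,U)$, some equation $g$ of $V$ on $U$ has $g\circ\pi_I\neq0$. Put
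\[
G(t,\cdot)=\Bigl(\prod_{i\in I}(1+D_i)^{t_i}P_i\Bigr)g .
\]
This series has norm $\|g\circ\pi_I\|\neq0$ for every $t\in\Z_p^I$. By \eqref{powers}, its value at $t=(j_i)$ differs from $\bigl(\prod_{i\in I}T_i^{j_i}\bigr)g$ by a quantity that tends to $0$ as all $j_i\to\infty$.

Let $\mathcal E_k\subset\prod_{v\mid p}X(\OO_v)$ be the set of points whose orbit under the semigroup meets $V$ modulo $p^k$. These sets decrease with $k$. Take $x\in\bigcap_k\mathcal E_k$, and choose an exponent vector $(n_1,\dots,n_s)$ witnessing this for each $k$. After passing to a subsequence, there is a set $I$ such that:
\begin{itemize}
\item for $i\notin I$, the exponent $n_i$ is a constant $b_i$;
\item for $i\in I$, we have $n_i=b_i+Mj_i$ with $b_i\ge M$ fixed, where $j_i\to\infty$ and $j_i\to t_i$ in $\Z_p$.
\end{itemize}
At each $v$, the map $f_1^{b_1}\cdots f_s^{b_s}$ sends the disc of $x$ into a disc that is stable for all $i\in I$. Let $G_v$ be the pullback of the corresponding series $G$. Then $G_v(t,z^v)=0$ for every $v$.

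By \eqref{inj} and Lemma \ref{dimension}, and because $|I|<r$, this confines $x$ to a set of measure zero. There are only countably many choices of the discs, of $I$ and of $(b_i)$. So $\bigcap_k\mathcal E_k$ has measure zero, and the measure of $\mathcal E_k$ tends to $0$. Lemma \ref{count} finishes the proof.
\end{proof}

\section{Effectiveness}

The only property of $V$ used in Proposition \ref{key} is that it contains no attractor. When this holds, a finite computation confirms it, and there is no need to determine the varieties $Y_i$.

\begin{lemma}
The attractor of a stable disc is not contained in $V$ if and only if
\[
g\circ F^j\not\equiv0\pmod{p^j}
\]
for some $j\ge1$ and some member $g$ of a finite set of generating equations of $V$ on the disc.
\end{lemma}

\begin{proof}
The attractor lies in $V$ exactly when $g\circ\pi=0$ for every generator $g$. If $g\circ\pi=0$, Proposition \ref{attractor} gives $\|g\circ F^j\|\le p^{-j}$ for all $j$. If $g\circ\pi\ne0$, it gives $\|g\circ F^j\|=\|g\circ\pi\|>p^{-j}$ for all large $j$.
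\end{proof}

\begin{proof}[Proof of Corollary \ref{effective}]
For $k=1,2,\dots$, compute the orbit of $x$ in $X(\OO/p^k)$ until a point repeats. Halt if this orbit misses $\VV(\OO/p^k)$. If the algorithm halts, then $\Ret(x,V)$ is empty.

Apply Proposition \ref{attractor} to the coordinate functions. For $j\ge k$, it shows that $F^j$ modulo $p^k$ depends only on $j$ modulo $p^k$. This holds at every place above $p$. So each orbit in $X(\OO/p^k)$ has a tail of length $O(k)$ and a period dividing $Mp^k$. The first $k$ rounds therefore take $O(p^k)$ evaluations of $f$.

By the proof of Theorem \ref{main}, for all but a proportion $O(B^{-\delta})$ of $x\in X(B)$ the algorithm halts at a round $k$ with $p^k\le B^{1/r}$.
\end{proof}

\end{document}
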